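\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\title[Sprays with added mass, lift, and nonlinear drag]{Sprays with added mass, lift, and nonlinear drag: global weak solutions and large-time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\intt}{\int_{\T^3}}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\inttr}{\iint_{\T^3\times\R^3}}
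\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\allowdisplaybreaks

\subjclass[2020]{35Q83, 35Q30, 76T20}
\keywords{Kinetic-fluid model, thick spray, added mass, nonlinear drag, velocity averaging, global weak solutions.}

\begin{abstract}
We consider a spray on $\T^3$ whose particles occupy volume and are driven by the acceleration of the surrounding incompressible viscous flow, by lift, and by a superlinear drag. The coupling is two-way, the added-mass energy is given by Geurst's law, and the viscosity grows with the particle volume fraction as in Einstein's law. For particles denser than the fluid, we construct global weak solutions for all data of finite mass, energy, and entropy. No smallness, stability condition, or mollification is imposed. The result also covers the Vlasov--Navier--Stokes system with quadratic drag. The main tool is a velocity averaging lemma that allows a drift in $L^1_tW^{1,1}_x$. We also give rates of velocity alignment for solutions with bounded volume fraction that satisfy the strong energy inequality.
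\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A particle carried by a fluid feels more than friction. It is pushed by the stresses that accelerate the fluid around it, it has to accelerate part of that fluid along with itself, and it is deflected by vorticity \cite{AHP88,MR83}. These are the undisturbed-flow (or pressure-gradient), added-mass, and lift forces. They are small for very heavy particles, but not for sediment in water. Moreover, the drag is superlinear as soon as the particle Reynolds number is not small.

We study a kinetic-fluid system that retains all these effects:
\begin{equation}\label{main}
\begin{aligned}
&\pa_t f+v\cdot\nabla_x f+\dv_v(\Gamma f)=0,\qquad (x,v)\in\T^3\times\R^3,\quad t>0,\\
&\pa_t(u+aj)+\dv_x\Big(u\otimes u+\intr\big(a\,v\otimes v+b\,c\otimes c\big)f\,dv\Big)+\nabla_x\pi=\dv_x\big(2\mu(\rho)Du\big),\\
&\dv_x u=0,
\end{aligned}
\end{equation}
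with $(f,u)|_{t=0}=(f_0,u_0)$. The particle acceleration $\Gamma$ is given by
\begin{equation}\label{force}
(a+b)\Gamma=b\,(\pa_t u+u\cdot\nabla_x u)+C_L(\rho)\,(u-v)\times\curl u-G(\rho,v-u).
\end{equation}
Here $\T^3=\R^3/\Z^3$, $Du$ is the symmetric gradient, $(\dv(y\otimes z))_i=\sum_k\pa_k(y_iz_k)$, and
\[
\rho:=\intr f\,dv,\qquad j:=\intr vf\,dv,\qquad c:=v-u,\qquad J:=\intr cf\,dv.
\]
The function $\rho$ is the volume fraction of the particles and $u$ is the volume-averaged velocity of the mixture. The fluid has density $1$, the particles have density $1+a$, and $b=1+C_M$, where $C_M$ is the added-mass coefficient ($\frac12$ for spheres). Thus \eqref{force} is the usual equation of motion of a small particle without the history force, with lift coefficient $C_L$ and drag $G$. We allow any $a>0$ and $b\ge0$. The choice $a=1$, $b=0$, $C_L=0$, with $\mu$ constant, gives the Vlasov--Navier--Stokes system with drag $G$.

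System \eqref{main} describes a \emph{thick} spray, that is, one in which the volume of the particles is taken into account. Indeed, where $\alpha:=1-\rho$ is positive, the fluid phase has velocity $u_g:=(u-j)/\alpha$, and $\dv u=0$ is its continuity equation $\pa_t\alpha+\dv(\alpha u_g)=0$. The momentum in \eqref{main} equals $\alpha u_g+(1+a)j$, and its convective flux equals
\begin{equation}\label{closure}
\alpha\,u_g\otimes u_g+(1+a)\intr v\otimes v\,f\,dv+\mathsf R,\qquad \mathsf R:=C_M\intr c\otimes c\,f\,dv-\frac{J\otimes J}{\alpha}.
\end{equation}
The added-mass energy is $\frac12\operatorname{tr}\mathsf R$. If $f=\rho\,\delta_{v=V}$ and $C_M=\frac12$, then $\operatorname{tr}\mathsf R=\frac12\rho(1-\rho)(1-3\rho)|V-u_g|^2$. This is the law that Geurst \cite{Geu85} singled out for two-fluid models, and \eqref{closure} is its kinetic counterpart.

For thin sprays, where the particles occupy no volume and are coupled to the fluid by a linear drag, global weak solutions have been known since \cite{BDGM09,Ham98}. See \cite{CS26,MV07} for compressible fluids and \cite{CJW25} for power-law fluids. Velocity alignment is studied in \cite{CJW25,CK15,HMM20}. In these works, the force on a particle contains no derivative of the fluid unknowns.

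Much less is known once the particles feel the pressure or the acceleration of the fluid. Thick spray models go back to Dukowicz \cite{Duk80} and O'Rourke \cite{ORo81}. For a compressible viscous thick spray without added mass, Ertzbischoff and Han-Kwan \cite{EH23} proved local well-posedness in Sobolev spaces under a Penrose condition, which is needed to prevent a loss of derivatives. They also point out that realistic nonlinear drag laws were out of reach \cite[Section 1.3]{EH23}. Linear stability is treated in \cite{BDD23}, and local existence for a mollified coupling in \cite{FBD24}. Kinetic models of the added-mass effect in potential flow were derived in \cite{HLP99,RS96}. To our knowledge, global existence for large data has not been proved for any multidimensional spray with a pointwise coupling of this kind.

Our main result gives such a theorem for \eqref{main}--\eqref{force}. Three difficulties have to be overcome.

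First, $\Gamma$ contains $\pa_tu$, which is only a distribution for a Leray solution. We remove it by using the covelocity $\xi=v-\frac b{a+b}u$ as the kinetic variable. This variable is familiar for a particle in a prescribed flow \cite{Bec03}, and related canonical variables appear in \cite{HLP99,HT12,RS96}. With the closure \eqref{closure}, the same substitution turns the fluid equation into one that contains $\nabla u$, but no derivative of a kinetic moment, in its force.

Second, a superlinear drag compresses phase space at an unbounded rate. The $L^\infty$ bound on $f$ used in \cite{BDGM09,Ham98} is lost, and we only have $f\in L\log L$. The new force is of size $|\nabla u||c|$, so its product with $f$ need not be integrable. We use the two dissipation mechanisms together. Einstein's correction to the viscosity bounds $\sqrt\rho\,Du$ in $L^2$, and the superlinear drag prevents concentration of $|c|^2f$.

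Third, the compactness problem is circular. In the new variables, $u$ appears in the spatial transport of the particles, while the particle moments appear under the time derivative in the fluid equation. We break the circle with an averaging lemma that requires neither compactness nor time regularity of $u$. Even then, $\rho|u|^2$ may concentrate, so the compactness of $u$ cannot be deduced from convergence of the kinetic energy. We deduce it instead from a uniqueness lemma for a weighted Helmholtz projection.

\subsection{Weak formulation and main results}

We assume that $\mu,C_L\in C^1([0,\infty))$ and $G\in C^1([0,\infty)\times\R^3;\R^3)$, and that for some $\kappa\ge1$ and $r\in(0,2]$,
\begin{gather}
\kappa^{-1}(1+bs)\le\mu(s)\le\kappa(1+s),\qquad (1+s)\Big|C_L(s)-\frac b2\Big|^2\le\kappa,\label{H1}\\
G(s,c)\cdot c\ge\kappa^{-1}|c|^{2+r},\qquad |G(s,c)|+(1+|c|)|\dv_cG(s,c)|\le\kappa(1+|c|)^{1+r}.\label{H2}
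\end{gather}

\begin{remark}
Einstein's law $\mu(s)=\mu_0(1+\frac52s)$ is admissible. More generally, \eqref{H1} restricts only the behavior as $s\to\infty$: any $C^1$ functions $\mu>0$ and $C_L$ on the physical range $[0,1]$ have admissible extensions. Condition \eqref{H2} holds for $G=g(s)(k_1+k_2|c|^r)c$, where $k_1\ge0$, $k_2>0$, and $g\in C^1$ lies between two positive constants. This includes the Schiller--Naumann law $(r=0.687)$ and Newton's quadratic law $(r=1)$.
\end{remark}

Set
\[
m:=a+b,\qquad\beta:=\frac bm\in[0,1),\qquad\gamma:=\frac{ab}m,\qquad F(t,x,\xi):=f(t,x,\xi+\beta u(t,x)).
\]
From now on, $v=\xi+\beta u$ and $c=\xi-(1-\beta)u$ are regarded as functions of $(t,x,\xi)$. Note that
\begin{equation}\label{algebra}
m\xi=av+bc,\qquad a|v|^2+b|c|^2=m|\xi|^2+\gamma|u|^2.
\end{equation}
Along a particle path, $m\dot\xi=m\Gamma-b(\pa_tu+v\cdot\nabla u)$. Since $(c\cdot\nabla)u=(Du)c-\frac12c\times\curl u$, this gives $m\dot\xi=A[\rho,u]$, where
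\begin{equation}\label{defA}
A[\rho,u]:=B[\rho,u]c-G(\rho,c),\qquad B[\rho,u]c:=-b(Du)c+\Big(\frac b2-C_L(\rho)\Big)c\times\curl u.
\end{equation}
The matrix $B$ is trace-free. For smooth solutions, \eqref{algebra} gives the moment equation
\[
\pa_t\intr(av+bc)F\,d\xi+\dv_x\intr(av+bc)\otimes v\,F\,d\xi=\intr AF\,d\xi.
\]
Subtracting it from the momentum equation, we see that \eqref{main}--\eqref{force} is equivalent to
\begin{equation}\label{main2}
\begin{aligned}
&\pa_tF+(\xi+\beta u)\cdot\nabla_xF+\frac1m\dv_\xi(AF)=0,\\
&\pa_tM+\dv_x(M\otimes u)+\nabla_x\pi=\dv_x\big(2\mu(\rho)Du\big)-\intr AF\,d\xi,\qquad\dv_xu=0,
\end{aligned}
\end{equation}
where
\begin{equation}\label{defM}
M:=u-bJ=(1+\gamma\rho)u-bq,\qquad q:=\intr\xi F\,d\xi.
\end{equation}
Let $F_0$ and $M_0$ be the corresponding initial values, let $\calH:=\{w\in L^2(\T^3;\R^3):\dv w=0\}$, and let $Q_T:=(0,T)\times\T^3$.

\begin{definition}[Weak solution]\label{def_weak}
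We call $(f,u)$ a global weak solution of \eqref{main}--\eqref{force} if the following hold, the first two for every $T>0$:
\begin{enumerate}
\item $F\ge0$, $(1+|\xi|^2+\log(1+F))F\in L^\infty(0,T;L^1(\T^3\times\R^3))$, and $|c|^{2+r}F\in L^1(Q_T\times\R^3)$;
\item $u\in L^\infty(0,T;\calH)\cap L^2(0,T;H^1(\T^3))$ and $\mu(\rho)|Du|^2\in L^1(Q_T)$;
\item for every $\phi\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$,
\[
\int_0^\infty\!\!\inttr F\Big(\pa_t\phi+v\cdot\nabla_x\phi+\frac1mA\cdot\nabla_\xi\phi\Big)dxd\xi dt+\inttr F_0\,\phi(0)\,dxd\xi=0;
\]
\item for every divergence-free $\psi\in C_c^\infty([0,\infty)\times\T^3;\R^3)$,
\[
\int_0^\infty\!\!\intt\Big(M\cdot(\pa_t\psi+u\cdot\nabla\psi)-2\mu(\rho)Du:D\psi-\psi\cdot\intr AF\,d\xi\Big)dxdt+\intt M_0\cdot\psi(0)\,dx=0.
\]
\end{enumerate}
\end{definition}

All these integrals converge absolutely. Indeed, with $K:=\intr|c|^2F\,d\xi$, we have
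\begin{equation}\label{integrable}
\begin{gathered}
(1-\beta)^2\rho|u|^2\le2K+2\intr|\xi|^2F\,d\xi,\qquad |J||u|\le K+\rho|u|^2,\\
K+\intr|A|F\,d\xi\le\rho|B|^2+C\intr(1+|c|^{2+r})F\,d\xi,
\end{gathered}
\end{equation}
and \eqref{H1} gives
\begin{equation}\label{Bbound}
(1+s)\,|B[s,u]|^2\le C\big(\mu(s)|Du|^2+|\nabla u|^2\big)\qquad\text{for all }s\ge0.
\end{equation}
The energy and its dissipation are
\[
E:=\frac12\intt|u|^2dx+\frac12\inttr\big(a|v|^2+b|c|^2\big)f\,dxdv,\quad
\calD:=\intt2\mu(\rho)|Du|^2dx+\inttr G(\rho,c)\cdot c\,f\,dxdv.
\]

\begin{theorem}[Global existence]\label{thm1}
Let $a>0$ and $b\ge0$, and assume \eqref{H1}--\eqref{H2}. Let $u_0\in\calH$ and $f_0\ge0$ satisfy
\[
\inttr\big(1+|v|^2+b|v-u_0|^2+\log(1+f_0)\big)f_0\,dxdv<\infty.
\]
Then \eqref{main}--\eqref{force} has a global weak solution. For almost every $t>0$, the mass $\intt\rho\,dx$ and the momentum $\intt(u+aj)\,dx$ equal their initial values, and
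\begin{equation}\label{en_ineq}
E(t)+\int_0^t\calD\,d\tau\le E(0).
\end{equation}
\end{theorem}

The equations hold in the sense of distributions, with no renormalization and no defect measure. To prove the theorem, we solve a Galerkin system with an exact energy balance. We then establish strong convergence of the velocity averages, of the velocity field, and of the nonlinear moments, in that order.

\begin{remark}[Scope]
We do not prove that $\rho<1$. System \eqref{main} makes sense without this bound, but its two-phase interpretation does not. We only know that the measure of $\{\rho(t)\ge1\}$ is at most the total volume of the particles. The closure \eqref{closure} is essential, and the theorem says nothing about the thick spray equations of \cite{EH23}, which have no added-mass term. Purely linear drag $(r=0)$ and particles that are not denser than the fluid $(a\le0)$ are not covered either.
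\end{remark}

For the large-time behavior, define
\[
u_\infty:=\frac{\intt(u_0+aj_0)\,dx}{1+a\intt\rho_0\,dx},\qquad
\calE:=\frac12\intt|u-u_\infty|^2dx+\frac12\inttr\big(a|v-u_\infty|^2+b|c|^2\big)f\,dxdv.
\]

\begin{theorem}[Large-time behavior]\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $(f,u)$ be a weak solution that conserves mass and momentum. Suppose that $\rho\in L^\infty(0,\infty;L^{3/2}(\T^3))$ and
\begin{equation}\label{strong_en}
E(t)+\int_s^t\calD\,d\tau\le E(s)\qquad\text{for $s=0$ and a.e. $s>0$, and for a.e. $t>s$.}
\end{equation}
Then there is $C_0>0$ such that
\[
\calE(t)\le\calE(0)\big(1+C_0\,\calE(0)^{r/2}\,t\big)^{-2/r}\qquad\text{for a.e. }t>0.
\]
If in addition $G(s,c)\cdot c\ge\kappa^{-1}|c|^2$, then $\calE(t)\le\calE(0)e^{-C_0t}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm2} is conditional. It applies to every global classical solution with $\rho\le1$ and compact velocity support, but we do not claim its hypotheses for the solutions of Theorem \ref{thm1}. For $G=|c|^rc$ the exponent $2/r$ is optimal. To see this, take $u_0=0$ and $f_0\not\equiv0$ even in $v$ and independent of $x$. Then $u=0$ and $m\dot v=-|v|^rv$.
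\end{remark}

\subsection{Outline of the paper}
Section \ref{sec_ex} contains the proof of Theorem \ref{thm1}, and Section \ref{sec_lt} that of Theorem \ref{thm2}. The averaging lemma is proved in Appendix \ref{app}.

\section{Global existence of weak solutions}\label{sec_ex}

Constants denoted by $C$ depend only on $a$, $b$, $\kappa$, $r$, and the data, unless stated otherwise. Those denoted by $C_T$ may also depend on $T$.

\subsection{Approximate system: Galerkin projection and characteristics}

We first prepare the data. By \eqref{algebra}, the function $(1+|\xi|^2+b|u_0|^2)F_0$ is integrable. Mollify $\min\{F_0,n\}\mathbf 1_{|\xi|\le n}$ in $(x,\xi)$ on a sufficiently small scale. By dominated convergence and Jensen's inequality, we obtain $0\le F_0^n\in C_c^\infty(\T^3\times\R^3)$ such that
\[
\inttr(1+|\xi|^2+b|u_0|^2)|F_0^n-F_0|\to0,\qquad\inttr F_0^n\log(1+F_0^n)\le\inttr F_0\log(1+F_0).
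\]
Let $\calH_n$ be the space of real divergence-free trigonometric polynomials of degree at most $N_n$, constants included. Let $u_0^n$ be the orthogonal projection of $u_0$ onto $\calH_n$. We take $N_n\ge n$ so large that $(1+\|\rho_0^n\|_{L^\infty})\|u_0^n-u_0\|_{L^2}^2\le1/n$. By \eqref{algebra} and \eqref{defM}, the associated energy and momentum satisfy
\begin{equation}\label{data}
E_n(0)\to E(0),\qquad M_0^n\to M_0\quad\text{in }L^1(\T^3).
\end{equation}

Let $\theta_\delta\ge0$, $0<\delta\le1$, be a standard mollifier on $\T^3$. For given $(n,\delta)$, we look for $u(t)\in\calH_n$ and characteristics $(X,\Xi)(t,z)$ starting from $z\in\operatorname{supp}F_0^n$. We let $F(t)$ be the push-forward of $F_0^n$ under $(X,\Xi)(t)$, and set
\[
\rho^*:=\theta_\delta\star\rho,\qquad A:=A[\rho^*,u],\qquad B:=B[\rho^*,u].
\]
The moments $\rho$, $q$, $J$, and $M$ are not mollified. The approximate system is
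\begin{gather}
\dot X=\Xi+\beta u(t,X),\qquad m\dot\Xi=A(t,X,\Xi),\label{app_k}\\
\frac d{dt}\intt M\cdot e\,dx=\intt\big(M\cdot(u\cdot\nabla)e-2\mu(\rho^*)Du:De\big)dx-\inttr A\cdot e\,F\,dxd\xi\quad\forall\,e\in\calH_n,\label{app_f}
\end{gather}
with $u(0)=u_0^n$.

\subsection{Solvability and uniform estimates}

\begin{lemma}\label{lem_app}
System \eqref{app_k}--\eqref{app_f} has a global solution. It conserves mass and momentum, and
\begin{equation}\label{en_eq}
E(t)+\int_0^t\Big(\intt2\mu(\rho^*)|Du|^2dx+\inttr G(\rho^*,c)\cdot c\,F\,dxd\xi\Big)d\tau=E_n(0).
\end{equation}
The density $F$ is continuous, and has compact support on bounded time intervals. For every $\Phi\in C^1([0,\infty))$ with $\Phi(0)=0$, it satisfies in the sense of distributions
\begin{equation}\label{renorm}
\pa_t\Phi(F)+\dv_x\big((\xi+\beta u)\Phi(F)\big)+\frac1m\dv_\xi\big(A\Phi(F)\big)=\frac1m\big(F\Phi'(F)-\Phi(F)\big)\dv_cG(\rho^*,c).
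\end{equation}
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for integration in $z$ against $F_0^n$, all fields being evaluated at $(X,\Xi)$. We regard the support of $F_0^n$ as a compact set $S\subset[0,1]^3\times\R^3$ and lift $X$ to $\R^3$. Let $U$ be the projection of $M$ onto $\calH_n$. By \eqref{defM}, the velocity $u\in\calH_n$ is determined by $(U,X,\Xi)\in\calH_n\times C(S;\R^6)$ through
\begin{equation}\label{recover}
\intt u\cdot e\,dx+\gamma\langle u(X)\cdot e(X)\rangle=\intt U\cdot e\,dx+b\langle\Xi\cdot e(X)\rangle\qquad\forall\,e\in\calH_n.
\end{equation}
The bilinear form on the left dominates the $L^2$ inner product. Hence $u$ is a $C^1$ function of $(U,X,\Xi)$, Lipschitz on bounded sets. The same is true of $\rho^*=\langle\theta_\delta(\cdot-X)\rangle\in C^1(\T^3)$. Thus \eqref{app_k}--\eqref{app_f} is an ordinary differential equation for $(U,X,\Xi)$ whose right-hand side is Lipschitz on bounded sets. It has a maximal $C^1$ solution.

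To prove \eqref{en_eq}, we denote derivatives along characteristics by dots. For fixed $e$,
\[
\frac d{dt}\intt M\cdot e\,dx=\intt\pa_tu\cdot e\,dx-b\langle\dot c\cdot e+c\cdot(v\cdot\nabla)e\rangle.
\]
Insert this in \eqref{app_f}, take $e=u(t)$, and use $A=a\dot v+b\dot c$. We find
\[
\frac12\frac d{dt}\|u\|_{L^2}^2+\intt2\mu(\rho^*)|Du|^2dx=\langle b\,\dot c\cdot u+b\,c\cdot(Du)c-A\cdot u\rangle=\langle b\,c\cdot(Du)c-a\,\dot v\cdot u\rangle.
\]
On the other hand, taking the scalar product of $a\dot v+b\dot c=A$ with $c=v-u$ gives
\[
b\,c\cdot(Du)c-a\,\dot v\cdot u=-G\cdot c-a\,\dot v\cdot v-b\,\dot c\cdot c.
\]
These two identities give \eqref{en_eq}. Taking $e$ constant in \eqref{app_f} shows that $\intt M\,dx+m\langle\Xi\rangle=\intt(u+aj)\,dx$ is conserved.

By \eqref{en_eq}, $u$ stays bounded in the finite-dimensional space $\calH_n$. Since $\Xi=c+(1-\beta)u$, we obtain from \eqref{H2}, with constants depending on $n$,
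\[
m\,\Xi\cdot\dot\Xi\le C(1+|\Xi|^2)-\kappa^{-1}|c|^{2+r}+C(1+|c|)^{1+r}\le C(1+|\Xi|^2).
\]
So $\Xi$, $X$, and, by \eqref{recover}, $U$ remain bounded on bounded time intervals. The solution is therefore global.

Finally, the field $(\xi+\beta u,A/m)$ is $C^1$ in $(x,\xi)$, with divergence $-\frac1m\dv_cG$. By Liouville's formula, $F$ is a continuous function and $m\dot F=F\dv_cG$ along characteristics. This implies \eqref{renorm}.
\end{proof}

\begin{lemma}\label{lem_unif}
Uniformly in $n$ and $\delta$, we have
\begin{gather}
\sup_{t\le T}\Big(\|u\|_{L^2}^2+\inttr\big(1+|\xi|^2+\log(1+F)\big)F\,dxd\xi\Big)\le C_T,\label{unif1}\\
\int_{Q_T}\Big(|\nabla u|^2+|u|^{10/3}+\mu(\rho^*)|Du|^2+\rho|u|^2+\intr|c|^{2+r}F\,d\xi\Big)dxdt\le C_T.\label{unif2}
\end{gather}
\end{lemma}

\begin{proof}
All bounds except the entropy bound follow from \eqref{en_eq}. Here we use \eqref{H1}--\eqref{algebra}, the first inequality in \eqref{integrable}, the identity $\|\nabla u\|_{L^2}^2=2\|Du\|_{L^2}^2$, and the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_T)$. For $\Phi(s)=s\log(1+s)$, we have $0\le s\Phi'(s)-\Phi(s)\le s$. Hence \eqref{renorm} gives
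\[
\frac d{dt}\inttr\Phi(F)\,dxd\xi\le C\inttr(1+|c|)^rF\,dxd\xi,
\]
and the right-hand side is bounded in $L^1(0,T)$ by \eqref{unif2}.
\end{proof}

\subsection{Compactness of velocity averages}

The classical averaging lemmas \cite{DL89a,GLPS88} correspond to $w=0$ in the statement below. Variants are known for irregular transport fields \cite{EKM23}, and for an additional bounded drift with fractional regularity in $(t,x)$ \cite{Zhu23}. We need a bound that is uniform over unbounded drifts which may oscillate arbitrarily fast in time.

\begin{proposition}\label{prop_av}
Let $w\in L^1(0,T;W^{1,1}(\T^3;\R^3))$. Let $h\in L^\infty(Q_T\times\R^3)$ and $g_0,g_1\in L^1(Q_T\times\R^3)$ vanish for $|\xi|>R$ and satisfy
\[
\pa_th+\dv_x\big((\xi+w(t,x))h\big)=g_0+\dv_\xi g_1
\]
in the sense of distributions. Then, for $0<\sigma<\frac1{16}$,
\[
\Big\|\intr h\,d\xi\Big\|_{L^2(0,T;H^\sigma(\T^3))}^2\le C(\sigma,R,T)\,\|h\|_{L^\infty}\Big(\|h\|_{L^\infty}\big(1+\|\nabla w\|_{L^1(Q_T)}\big)+\|g_0\|_{L^1}+\|g_1\|_{L^1}\Big).
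\]
\end{proposition}

As in \cite{DL89b}, we apply this to bounded functions of $F$ and then use the entropy bound.

\begin{lemma}\label{lem_comp}
Let $\varphi\in C(\R^3)$ satisfy $|\varphi(\xi)|\le C(1+|\xi|)$. As $n$ and $\delta$ vary, the averages $\intr\varphi F\,d\xi$ form a relatively compact subset of $L^1(Q_T)$.
\end{lemma}

\begin{proof}
By the moment bound in \eqref{unif1} and uniform approximation, we may assume $\varphi\in C_c^\infty(\R^3)$. Let $\Phi_k(s):=ks/(k+s)$, so that $0\le\Phi_k\le k$ and $|s\Phi_k'-\Phi_k|\le k$. By \eqref{renorm}, the function $h:=\varphi\,\Phi_k(F)$ satisfies the equation of Proposition \ref{prop_av} with $w=\beta u$ and
\[
mg_1=-hA,\qquad mg_0=\Phi_k(F)A\cdot\nabla\varphi+\varphi\big(F\Phi_k'(F)-\Phi_k(F)\big)\dv_cG.
\]
On the support of $\varphi$ we have $|c|\le C(\varphi)+|u|$. Since $r\le2$ and $C_L$ is bounded,
\[
|g_0|+|g_1|\le C(k,\varphi)\big(1+|\nabla u|^2+|u|^3\big)\mathbf 1_{\operatorname{supp}\varphi}(\xi).
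\]
By \eqref{unif2} and Proposition \ref{prop_av}, $\intr h\,d\xi$ is bounded in $L^2(0,T;H^\sigma)$. Its time derivative is $-\dv_x\intr vh\,d\xi+\intr g_0\,d\xi$, which is bounded in $L^1(0,T;H^{-3})$. For fixed $k$, the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim87} therefore gives relative compactness in $L^2(Q_T)$. Finally,
\[
0\le F-\Phi_k(F)=\frac{F^2}{k+F}\le\frac F{\sqrt k}+\frac{F\log(1+F)}{\log(1+\sqrt k)},
\]
and by \eqref{unif1} the right-hand side tends to zero in $L^1$ as $k\to\infty$, uniformly in $n$ and $\delta$.
\end{proof}

We can now choose $\delta$ in terms of $n$. Some care is needed, because the dissipation controls $\rho^*|B|^2$, whereas the force requires $\rho|B|^2$. By Lemma \ref{lem_comp}, the densities $\rho$ lie in a compact subset of $L^1(Q_n)$, and mollification converges uniformly on such a set. For fixed $n$, $\|\nabla u\|_{L^\infty}$ is bounded independently of $\delta$ and $t$. Thus there is $\delta_n$ such that the corresponding solution, henceforth indexed by $n$, satisfies
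\begin{equation}\label{choice}
\int_{Q_n}|\rho_n-\rho_n^*|\,(1+|\nabla u_n|^2)\,dxdt\le\frac1n.
\end{equation}
Combining this with $|B_n|\le C|\nabla u_n|$, with \eqref{Bbound} for $s=\rho_n^*$, and with \eqref{unif2}, we obtain
\begin{equation}\label{unif3}
\int_{Q_T}(1+\rho_n)|B_n|^2\,dxdt\le C_T\qquad\text{for }n\ge T.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

The fluid equation determines $(1+\gamma\rho)u$ only up to a gradient. To recover $u$, we use the following lemma. Its proof avoids any density statement for smooth fields in a weighted space.

\begin{lemma}\label{lem_uniq}
Let $\varrho>0$ be measurable on $\T^3$, and let $z\in\calH\cap H^1(\T^3)$ satisfy $\varrho z\in L^1(\T^3)$. If $\intt\varrho z\cdot e\,dx=0$ for every divergence-free trigonometric polynomial $e$, then $z=0$.
\end{lemma}

\begin{proof}
Looking at Fourier coefficients, we see that $\varrho z=\nabla p$ for a periodic distribution $p$. Since $\nabla p\in L^1$, we have $p\in W^{1,1}(\T^3)$. Let $p_k$ be the truncation of $p$ at $\pm k$, and let $z_l$ be obtained by truncating each component of $z$ at $\pm l$. Both belong to $W^{1,1}\cap L^\infty$, so
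\[
\int_{\{|p|<k\}}\varrho\,z\cdot z_l\,dx=\intt\nabla p_k\cdot z_l\,dx=-\intt p_k\dv z_l\,dx.
\]
As $l\to\infty$, we have $\dv z_l\to\dv z=0$ in $L^2$ and $0\le z\cdot z_l\uparrow|z|^2$. Hence $z=0$ almost everywhere on $\{|p|<k\}$, for every $k$.
\end{proof}

In what follows, subsequences are chosen diagonally, so that each convergence holds for every $T>0$.

\medskip
\noindent{\it Step 1: Convergence of the kinetic density.}
By Lemma \ref{lem_unif} and the Dunford--Pettis theorem, we may assume
\[
F_n\rightharpoonup F\quad\text{in }L^1(Q_T\times\R^3),\qquad u_n\rightharpoonup u\quad\text{in }L^2(0,T;H^1).
\]
The limit satisfies \eqref{unif1} by convexity. By Lemma \ref{lem_comp} and \eqref{choice}, we may also assume
\begin{equation}\label{conv_rho}
(\rho_n,\rho_n^*,q_n)\to(\rho,\rho,q)\quad\text{in $L^1(Q_T)$, a.e. in $Q_T$, and in $L^1(\T^3)$ for a.e. $t$.}
\end{equation}
We apply Lemma \ref{lem_comp} to a countable dense subset of $C_0(\R^3)$ and extract once more. Since $\sup_n\rho_n(t,x)<\infty$ almost everywhere, we obtain for almost every $(t,x)$
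\begin{equation}\label{vague}
\intr\varphi F_n(t,x,\xi)\,d\xi\to\intr\varphi F(t,x,\xi)\,d\xi\qquad\text{for all }\varphi\in C_0(\R^3).
\end{equation}

\medskip
\noindent{\it Step 2: Strong convergence of the velocity.}
Fix a divergence-free trigonometric polynomial $e$, and let $n$ be large. The right-hand side of \eqref{app_f} is bounded in $L^1(0,T)$. This follows from \eqref{integrable}, Lemma \ref{lem_unif}, \eqref{unif3}, and the inequality $\mu|Du|\le\mu+\mu|Du|^2$. By \eqref{data} and Helly's theorem, a subsequence of $\intt M_n(t)\cdot e\,dx$ converges for every $t$. We do this for a countable basis of such $e$. By \eqref{defM} and \eqref{conv_rho}, for almost every $t$,
\begin{equation}\label{conv_mom}
\rho_n(t)\to\rho(t)\text{ in }L^1(\T^3),\qquad\lim_{n\to\infty}\intt(1+\gamma\rho_n(t))u_n(t)\cdot e\,dx\ \text{ exists for every }e.
\end{equation}

Set $Y_n(t):=\|u_n(t)\|_{H^1}^2+\intt\rho_n|u_n|^2dx$, which is bounded in $L^1(0,T)$. Fix $L>0$ and a time $t$ satisfying \eqref{conv_mom}. Every subsequence along which $Y_n(t)\le L$ has a further subsequence along which $\rho_n(t)\to\rho(t)$ almost everywhere and $u_n(t)\to z$ in $L^2$ and almost everywhere, for some $z\in\calH\cap H^1$. For every measurable set $O$,
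\[
\int_O\rho_n|u_n|\,dx\le\Big(L\int_O\rho_n\,dx\Big)^{1/2}.
\]
Thus Vitali's theorem gives $\rho_nu_n(t)\to\rho(t)z$ in $L^1$. If $z$ and $z'$ are two such limits, then \eqref{conv_mom} shows that $z-z'$ satisfies the hypotheses of Lemma \ref{lem_uniq} with $\varrho=1+\gamma\rho(t)$. Hence $z=z'$. It follows that
\[
\mathbf 1_{\{Y_n(t)\le L\}}\mathbf 1_{\{Y_{n'}(t)\le L\}}\|u_n(t)-u_{n'}(t)\|_{L^2}^2\to0\qquad\text{as }n,n'\to\infty.
\]
The set $\{t\le T:Y_n(t)>L\}$ has measure at most $C_T/L$, and $u_n$ is bounded in $L^\infty(0,T;L^2)$. By dominated convergence,
\[
\limsup_{n,n'\to\infty}\|u_n-u_{n'}\|_{L^2(Q_T)}^2\le C_T/L.
\]
Letting $L\to\infty$, we conclude that $u_n\to u$ in $L^2(Q_T)$. After extraction, the convergence holds almost everywhere in $Q_T$, and in $L^2(\T^3)$ for almost every $t$.

\medskip
\noindent{\it Step 3: Convergence of nonlinear moments.}
Let $W(w,\xi):=|\xi|^2+|\xi-(1-\beta)w|^{2+r}$. For a continuous function $\Psi(t,x,s,w,\xi)$, write
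\[
[\Psi]_n:=\intr\Psi(t,x,\rho_n^*,u_n,\xi)F_n\,d\xi,\qquad[\Psi]:=\intr\Psi(t,x,\rho,u,\xi)F\,d\xi.
\]
We claim the following.
\begin{itemize}
\item[(i)] If $\Psi\ge0$, then $[\Psi]\le\liminf_n[\Psi]_n$ almost everywhere.
\item[(ii)] If for each $\e>0$ there is $C_\e$ with $|\Psi|\le\e W+C_\e$, then $[\Psi]_n\to[\Psi]$ in $L^1(Q_T)$.
\end{itemize}
Let $\Psi^L:=\Psi\min\{1,(2-W/L)_+\}$, which vanishes for $|\xi|^2\ge2L$. For almost every $(t,x)$, the functions $\Psi^L(t,x,\rho_n^*,u_n,\cdot)$ converge uniformly to $\Psi^L(t,x,\rho,u,\cdot)$. So \eqref{vague} gives $[\Psi^L]_n\to[\Psi^L]$ almost everywhere. Letting $L\to\infty$ proves (i). In particular, Lemma \ref{lem_unif} and Fatou's lemma give $\int_{Q_T}([W]_n+[W])\le C_T$.

Under the hypothesis of (ii), we have $|[\Psi^L]_n|\le(2L+C_1)\rho_n$. By \eqref{conv_rho}, it follows that $[\Psi^L]_n\to[\Psi^L]$ in $L^1(Q_T)$. Moreover, $|\Psi-\Psi^L|\le(\e+C_\e/L)W$. Letting $L\to\infty$ and then $\e\to0$ proves (ii).

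Since $r>0$ and $(1-\beta)|u|\le|\xi|+|c|$, claim (ii) applies to $v$, $c$, $|c|^2$, $c\otimes u$, and $G$. It also applies to their products with bounded continuous functions of $(t,x,\xi)$. In particular,
\begin{equation}\label{conv_K}
j_n\to j,\qquad K_n\to K,\qquad M_n\to M,\qquad M_n\otimes u_n\to M\otimes u\qquad\text{in }L^1(Q_T).
\end{equation}
Claim (ii) does not apply to $u\otimes u$, but the moment $\rho u\otimes u$ does not appear on its own in \eqref{main2}.

\medskip
\noindent{\it Step 4: Identification of the limit system.}
It remains to treat the terms containing $\nabla u_n$. Since $C_L(\rho_n^*)\to C_L(\rho)$ boundedly and almost everywhere, we have $B_n\rightharpoonup B:=B[\rho,u]$ in $L^2(Q_T)$. By \eqref{conv_rho} and \eqref{H1}, the functions $\sqrt{1+\rho_n}$ and $\sqrt{\mu(\rho_n^*)}$ converge strongly in $L^2(Q_T)$. The bounds \eqref{unif2} and \eqref{unif3} then give
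\begin{equation}\label{conv_weak}
\sqrt{1+\rho_n}\,B_n\rightharpoonup\sqrt{1+\rho}\,B,\qquad\sqrt{\mu(\rho_n^*)}\,Du_n\rightharpoonup\sqrt{\mu(\rho)}\,Du\qquad\text{in }L^2(Q_T).
\end{equation}
Multiplying the second sequence by $\sqrt{\mu(\rho_n^*)}$, we obtain $\mu(\rho_n^*)Du_n\rightharpoonup\mu(\rho)Du$ in $L^1(Q_T)$.

Now let $\zeta(t,x,\xi)$ be a bounded continuous vector field, and set $H_n:=\intr\zeta\otimes c_n\,F_n\,d\xi$. By Step 3, $H_n\to H:=\intr\zeta\otimes c\,F\,d\xi$ in $L^1(Q_T)$. The Cauchy--Schwarz inequality gives
\[
\frac{|H_n|^2}{1+\rho_n}\le\|\zeta\|_{L^\infty}^2K_n,
\]
and the right-hand side converges in $L^1(Q_T)$ by \eqref{conv_K}. By Vitali's theorem, $H_n/\sqrt{1+\rho_n}\to H/\sqrt{1+\rho}$ strongly in $L^2(Q_T)$. Together with \eqref{conv_weak}, this yields
\[
\int_{Q_T}\intr\zeta\cdot B_nc_n\,F_n=\int_{Q_T}\sqrt{1+\rho_n}\,B_n:\frac{H_n}{\sqrt{1+\rho_n}}\ \longrightarrow\ \int_{Q_T}\intr\zeta\cdot Bc\,F.
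\]
The drag was treated in Step 3, so $\int_{Q_T}\intr\zeta\cdot A_nF_n\to\int_{Q_T}\intr\zeta\cdot AF$.

Taking $\zeta=\nabla_\xi\phi$, we obtain Definition \ref{def_weak}(3). Taking $\zeta=\psi$ and using \eqref{data} and \eqref{conv_K}, we obtain Definition \ref{def_weak}(4) whenever $\psi$ is a trigonometric polynomial of bounded degree in $x$. The general case follows because the Fourier partial sums of a smooth $\psi$ converge in $C^1$. The integrability required in Definition \ref{def_weak}(1)--(2) follows from Step 1, Step 3(i), and \eqref{conv_weak}.

\medskip
\noindent{\it Step 5: Conservation laws and energy inequality.}
Conservation of mass and momentum passes to the limit by \eqref{conv_rho}, \eqref{conv_K}, and Step 2. We apply Step 3(i) to $a|v|^2+b|c|^2$ and to $G\cdot c$, and use Fatou's lemma. With Step 2 and \eqref{conv_weak}, this shows that for almost every $t$ the left-hand side of \eqref{en_ineq} is at most the lower limit of the left-hand side of \eqref{en_eq}. By \eqref{data}, the latter equals $E(0)$. Theorem \ref{thm1} is proved. \qed

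\section{Conditional estimate for the large-time behavior}\label{sec_lt}

We use the modulated energy method of \cite{CK15,HMM20}. The passage from a superquadratic dissipation to an algebraic rate follows \cite{CJW25}, where the nonlinearity lies in the viscous stress.

\subsection{Coercivity of the dissipation}

\begin{lemma}\label{lem_coer}
Under the assumptions of Theorem \ref{thm2}, the difference $E-\calE$ is constant in time, and
\[
\calE\le C\big(1+\|\rho\|_{L^{3/2}}\big)\|Du\|_{L^2}^2+C\intt K\,dx.
\]
\end{lemma}

\begin{proof}
For $y\in\R^3$, let $\calE_y$ be defined as $\calE$, with $y$ in place of $u_\infty$. Conservation of mass and momentum gives
\[
\calE_y=E+\frac12\big(1+a\|\rho_0\|_{L^1}\big)\big(|y-u_\infty|^2-|u_\infty|^2\big).
\]
This proves the first assertion and shows that $\calE\le\calE_y$ for every $y$. Take $y=\intt u\,dx$ and use $|v-y|^2\le2|c|^2+2|u-y|^2$. Then
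\[
\calE\le\frac12\|u-y\|_{L^2}^2+a\|\rho\|_{L^{3/2}}\|u-y\|_{L^6}^2+\Big(a+\frac b2\Big)\intt K\,dx,
\]
and the Poincar\'e--Sobolev inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Constants may now depend on the assumed bound for $\rho$. By \eqref{strong_en} and Lemma \ref{lem_coer}, $\calE$ has a nonincreasing representative with $\calE\le\calE(0)$ and $\calE'\le-\calD$ almost everywhere. H\"older's inequality and \eqref{H2} give $\intt K\,dx\le C\calD^{2/(2+r)}$. Hence
\[
\calE\le C\big(\calD+\calD^{2/(2+r)}\big).
\]
When $\calD\le1$, this implies $\calE^{1+r/2}\le C\calD$. When $\calD>1$, the same inequality follows from $\calE\le\calE(0)$. As long as $\calE>0$, the nondecreasing function $\calE^{-r/2}$ therefore has derivative at least some $C_0>0$ almost everywhere. Integration gives the algebraic bound.

If $G\cdot c\ge\kappa^{-1}|c|^2$, then $\intt K\,dx\le\kappa\calD$, and so $\calE\le C\calD$. The same argument applied to $-\log\calE$ gives the exponential bound. \qed

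\appendix

\section{Proof of the averaging lemma}\label{app}

We prove Proposition \ref{prop_av} by differentiating a quadratic functional of $h$ in time, in the spirit of the commutator method of Jabin, Lin, and Tadmor \cite{JLT22}. The functional is invariant under translations in $x$, so the drift enters only through the differences $w(t,x)-w(t,x')$.

By homogeneity, we may assume $\|h\|_{L^\infty}=1$. Set
\[
\bar h:=\intr h\,d\xi,\qquad\mathcal N:=1+\|\nabla w\|_{L^1(Q_T)}+\|g_0\|_{L^1}+\|g_1\|_{L^1}.
\]
Hats denote Fourier coefficients in $x$, with frequencies $k\in2\pi\Z^3$. Constants depend only on $R$ and $T$.

\medskip
\noindent{\it Step 1: The kernel.}
Fix a smooth radial function $\chi:\R^3\to[0,1]$, equal to $1$ for $1\le|\eta|\le2$ and supported in $\frac12\le|\eta|\le4$. Fix a smooth even function $\vartheta:\R\to[0,1]$, equal to $1$ near $0$ and supported in $[-1,1]$. Then $\Theta(\tau):=(1-\vartheta(\tau))/(i\tau)$ is smooth and bounded, together with all its derivatives. For $\lambda\ge1$ and $0<\e\le1$, define
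\[
P(\eta,z):=\frac{\chi(\eta)}\e\,\Theta\Big(\frac{\eta\cdot z}\e\Big),\qquad\calK(y,z):=\frac1\lambda\sum_kP\Big(\frac k\lambda,z\Big)e^{ik\cdot y}.
\]
The kernel $\calK$ is real and smooth, and
\begin{equation}\label{A1}
z\cdot\nabla_y\calK(y,z)=\sum_k\chi\Big(\frac k\lambda\Big)\Big(1-\vartheta\Big(\frac{k\cdot z}{\lambda\e}\Big)\Big)e^{ik\cdot y}.
\end{equation}
For $|z|\le2R$, the $\eta$-derivatives of $P$ and $\nabla_zP$ of order at most five are bounded by $C\e^{-7}$. Hence the inverse Fourier transform $\check P$ of $P$ in $\eta\in\R^3$ satisfies
\[
|\check P|+|\nabla_y\check P|+|\nabla_z\check P|\le C\e^{-7}(1+|y|)^{-5}.
\]
Poisson's formula reads $\calK(y,z)=\lambda^2\sum_{l\in\Z^3}\check P(\lambda(y+l),z)$. Writing $|y|$ for the distance to $0$ in $\T^3$, we deduce
\begin{equation}\label{A2}
\sup_{|z|\le2R}\intt\big(|\calK|+|\nabla_z\calK|+|y||\nabla_y\calK|\big)\,dy\le C\e^{-7}\lambda^{-1}.
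\end{equation}

\medskip
\noindent{\it Step 2: The quadratic functional.}
Primes denote evaluation at $(t,x',\xi')$. The kernel is evaluated at $(x-x',\xi-\xi')$, and integrals are taken in $(x,\xi,x',\xi')$. Let
\[
\mathcal Q(t):=\int\calK\,hh'.
\]
By the equation, $h\in W^{1,1}(0,T;H^{-5}(\T^3\times\R^3))$. Since $h$ has compact support and $\calK$ is smooth, $\mathcal Q$ is absolutely continuous and
\begin{align*}
\frac{d\mathcal Q}{dt}&=\int(\xi-\xi')\cdot\nabla_y\calK\,hh'+\int(w-w')\cdot\nabla_y\calK\,hh'+\int\Big(\calK(g_0h'+hg_0')-\nabla_z\calK\cdot(g_1h'-hg_1')\Big)\\
&=:I_1+I_2+I_3.
\end{align*}
We use \eqref{A2}, the bound $|h|\le\mathbf 1_{|\xi|\le R}$, and the inequality $\|w-w(\cdot-y)\|_{L^1(\T^3)}\le|y|\|\nabla w\|_{L^1(\T^3)}$. They give
\begin{equation}\label{A3}
\sup_{t}|\mathcal Q|+\int_0^T\big(|I_2|+|I_3|\big)dt\le C\mathcal N\e^{-7}\lambda^{-1}.
\end{equation}
By \eqref{A1},
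\[
I_1=\sum_k\chi\Big(\frac k\lambda\Big)\big|\widehat{\bar h}(k)\big|^2-\sum_k\chi\Big(\frac k\lambda\Big)\iint\vartheta\Big(\frac{k\cdot(\xi-\xi')}{\lambda\e}\Big)\overline{\hat h(k,\xi)}\,\hat h(k,\xi')\,d\xi d\xi'.
\]
For $|k|\ge\lambda/2$ and any $\xi$, the set $\{\xi':|\xi'|\le R,\ |k\cdot(\xi-\xi')|\le\lambda\e\}$ has measure at most $4\pi R^2\e$. By Schur's test and Parseval's identity, the second sum is at most $4\pi R^2\e\|h(t)\|_{L^2}^2\le C\e$ in absolute value.

\medskip
\noindent{\it Step 3: Summation.}
Integrating in time and using \eqref{A3}, we arrive at
\[
\int_0^T\sum_{\lambda\le|k|\le2\lambda}\big|\widehat{\bar h}(t,k)\big|^2dt\le C\mathcal N\big(\e+\e^{-7}\lambda^{-1}\big).
\]
With $\e=\lambda^{-1/8}$, the right-hand side is $C\mathcal N\lambda^{-1/8}$. We multiply by $\lambda^{2\sigma}$ and sum over $\lambda=1,2,4,\dots$. The series converges for $\sigma<\frac1{16}$. The zero mode is bounded because $|\bar h|\le C$. This proves Proposition \ref{prop_av}. \qed

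\end{document}
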